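\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\oC}{{}^\circ\mathcal{C}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Kernel of the Radon transform]
{The kernel of the Radon transform on a real symmetric variety: a short proof}
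\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let
$$Y=G/H$$
be a real semisimple symmetric variety\footnote{Here $G$ is a connected
semisimple Lie group with finite center, and $H$ is open in the fixed point
group of an involution $\sigma$. Irreducibility is not assumed.}
with base point $y_o$, and let
$$L^2_{\mc}(Y)\subset L^2(Y)$$
be the most continuous part of its spectrum. A minimal $\sigma\theta$-stable
parabolic subgroup $P=MAN$ gives a family of horospheres $gN\cdot y_o$,
parameterized by
$$\Xi=G/(M\cap H)N .$$
Integration over them is the Radon transform
$$\cR f(g)=\int_N f(gn\cdot y_o)\,dn .$$
Let $\A=L^1(Y)^\omega$ be the space of analytic vectors of $L^1(Y)$, and let
$C_0^\omega(\Xi)$ consist of the analytic functions on $\Xi$ which tend to zero
at infinity. We shall prove three statements:
\begin{itemize}
\item For $f\in\A$ all the integrals $\cR f(g)$ converge absolutely, and
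$\cR f\in C_0^\omega(\Xi)$.
\item $\cR$ vanishes on $L^1(Y)\cap L^2_{\mc}(Y)^\perp$.
\item $\cR$ is injective on $L^1(Y)\cap L^2_{\mc}(Y)$.
\end{itemize}
They contain the main theorem of Kr\"otz \cite{Kr}. There the second statement
is proved for functions in $\A$, and the third for rapidly decreasing functions
in $\A$. Injectivity on all of $\A\cap L^2_{\mc}(Y)$ is left open
(\cite{Kr}, Remark 5.6).

The proof in \cite{Kr} runs through the spectrum series by series. It uses the
full Plancherel theorem, Jacquet modules of discrete series, and Radon
transforms for the intermediate parabolic subgroups. A separate argument for
injectivity uses the space of all generic horospheres, Matsuki's
classification of orbits, and the injectivity of the Fourier transform on
rapidly decreasing functions.

None of this is needed here. The second and third statements both come from one
identity, (\ref{key}) below, which is obtained by shifting a contour. One side
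of it involves $\cR f$ and is continuous for the $L^1$-norm. The other side
involves the most continuous Fourier transform of $f$ and is continuous for the
$L^2$-norm. The identity sees only one of the open $P$-orbits in $Y$; the others
are reached by analytic continuation on $Y$. What we import is the basic theory
of the Eisenstein integrals from which $L^2_{\mc}(Y)$ is built. It is stated in
Subsection \ref{facts} and involves neither $\cR$ nor $L^1(Y)$.

After \cite{Kr}, the closest work is that of Kuit \cite{Ku}. He extends $\cR$ to
larger function spaces and deduces a support theorem, hence injectivity on
rapidly decreasing functions, from the inversion formula of \cite{BS3}. In his
Section 6 he also relates the kernels of the Fourier and Radon transforms on
$K$-finite $L^p$-Schwartz functions. The slice formula (\ref{slice}) occurs in
some form in both papers. Shifting a contour after cancelling the poles by a
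polynomial is a known device: it is modelled on the treatment of
pseudo-Eisenstein series in \cite{L}, and van den Ban and Kuit \cite{BK} use it
for their Harish-Chandra transforms. Our contribution is to notice that the
shift passes to $L^1\cap L^2$ and then determines the kernel completely.

\section{Symmetric varieties and horospheres}

\subsection{Notation}

Fix a Cartan involution $\theta$ which commutes with $\sigma$, put $K=G^\theta$,
and let $\gf=\kf\oplus\pf=\hf\oplus\qf$ be the two eigenspace decompositions.
Choose a maximal abelian subspace $\af\subset\pf\cap\qf$ and a positive system
$\Sigma^+$ for the roots of $\af$ in $\gf$. This determines the group $N$, the
half sum $\rho\in\af^*$ and the parabolic subgroup $P=MAN$, where $A=\exp\af$
and $Z_G(A)=M\times A$. We denote the Weyl group by $\W$ and put
$$M_H=M\cap H,\qquad M_K=M\cap K,\qquad
A^-=\{a\in A\mid a^\alpha<1\ \text{for all}\ \alpha\in\Sigma^+\}.$$
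The following structure theory is standard (cf.\ \cite{S}, Ch.~7, and \cite{B1}):
\begin{itemize}
\item $M=M_KM_H$, and conjugation by $M$ preserves the Haar measure of $N$.
\item $P\cap H=M_H$, and the orbit $P\cdot y_o\simeq P/M_H$ is open in $Y$.
\item $KA^-\cdot y_o$ is open in $Y$.
\end{itemize}
Compact groups are given mass one. Inner products are linear in the first
variable.

\subsection{Integration over horospheres}

The space $\Xi=G/M_HN$ has the polar coordinates
\begin{equation}\label{polar}
K/(K\cap M_H)\times A\ \simeq\ \Xi ,
\end{equation}
and we equip it with the measure $dk\,da$. (This measure is not $G$-invariant,
which does not matter.) Functions on $\Xi$ are viewed as right $M_HN$-invariant
functions on $G$.

An invariant measure on $P/M_H$ is unique up to a scalar. So we can normalize
$da$ such that, for all Borel functions $h\geq0$ on $Y$,
\begin{equation}\label{orbit}
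\int_{P\cdot y_o}h(y)\,dy=\int_{M_K}\int_A\int_N h(man\cdot y_o)\,dn\,da\,dm .
\end{equation}
Apply this to $h(k\,\cdot)$ and integrate over $k\in K$. The result is
\begin{equation}\label{L1}
\int_K\int_A \cR h(ka)\,da\,dk\ \leq\ \int_Y h(y)\,dy .
\end{equation}
Hence $\cR f$ exists almost everywhere for each $f\in L^1(Y)$, and
$\cR:L^1(Y)\to L^1(\Xi)$ is a contraction.

\section{The Radon transform of an analytic vector}

In this section we derive the first statement of the introduction from
(\ref{L1}). We write $L$ for the left regular representation. A local Sobolev
inequality, used in the manner of \cite{Be}, takes the place of the Bergman
estimate in \cite{Kr}.

\begin{prop}\label{defined}
Let $f\in\A$. Then $\cR f(g)$ converges absolutely for every $g\in G$, and
$\cR f\in C_0^\omega(\Xi)$.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_r$ be a basis for the elements of order at most $\dim G+1$ in
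the enveloping algebra of $\gf$, and put
$f^\sharp=\sum_j|L_{u_j}f|\in L^1(Y)$. Let $B=BK$ be a compact neighborhood of
$1$ in $G$. The Sobolev inequality for the function $x\mapsto f(x\cdot y)$ on $G$
reads
$$|f(y)|\leq c\int_B f^\sharp(x\cdot y)\,dx\qquad(y\in Y).$$
Take $y=kan\cdot y_o$ with $k\in K$, $a\in A$, and integrate over $n\in N$:
\begin{equation}\label{sob}
\cR|f|(ka)\leq c\int_B\cR f^\sharp(xa)\,dx
\leq c'\int_K\int_\Omega \cR f^\sharp(k'a'a)\,da'\,dk' .
\end{equation}
Here $\Omega\subset A$ is compact, and $\Omega$ and $c'$ are independent of $f$,
$k$ and $a$. The second inequality holds because $x\mapsto\cR f^\sharp(xa)$ is a
function on $\Xi$, and because the submersion $G\to\Xi$ takes $dx|_B$ to a
measure with bounded, compactly supported density.

By (\ref{L1}) the right side of (\ref{sob}) is at most $c'\|f^\sharp\|_1$, and
it tends to zero as $a\to\infty$. In view of (\ref{polar}), this gives absolute
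convergence and vanishing at infinity.

In particular $|\cR f(1)|\leq c'\sum_j\|L_{u_j}f\|_1$ on $\A$. By Hahn--Banach
there are $\beta_j\in L^\infty(Y)$ with
$\cR f(1)=\sum_j\int_Y\beta_j\,L_{u_j}f$ for all $f\in\A$. Therefore
$$\cR f(g^{-1})=\sum_j\int_Y\beta_j\,L_{u_j}L(g)f\qquad(g\in G).$$
Each map $g\mapsto L_{u_j}L(g)f$ is a derivative of the analytic map
$G\to L^1(Y)$, $g\mapsto L(g)f$. So $\cR f$ is analytic.
\end{proof}

\section{The Radon transform and the most continuous spectrum}

We now compare $\cR$ with the Fourier transform. Fix a finite dimensional unitary
representation $(\tau,V)$ of $K$. A function $f:Y\to V$ is
\emph{$\tau$-spherical} if $f(k\cdot y)=\tau(k)f(y)$ for $k\in K$. Spaces of such
functions are written $C_c^\infty(Y,\tau)$ and $L^p(Y,\tau)$. Put
$$V_1=V^{K\cap M_H}.$$
For $f\in L^1(Y,\tau)$ we have $\cR f(ka)=\tau(k)\cR f(a)$ and
$\cR f(a)\in V_1$. So $\cR f$ is determined by its restriction to $A$, and
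(\ref{L1}) gives
\begin{equation}\label{L1A}
\int_A|\cR f(a)|\,da\leq\|f\|_1 .
\end{equation}

\subsection{Eisenstein integrals}\label{facts}

The results in this subsection are due to van den Ban and Schlichtkrull. For
$v\in V_1$ and $\lambda\in\af_\C^*$ define
$$p_{\lambda,v}(man\cdot y_o)=a^{\lambda+\rho}\,\tau(m)v
\qquad(m\in M_K,\ a\in A,\ n\in N),$$
and let $p_{\lambda,v}=0$ outside $P\cdot y_o$. If $\re\lambda+\rho$ is strictly
antidominant, for instance if $\re\lambda=-2\rho$, then $p_{\lambda,v}$ is
continuous on $Y$ (\cite{B1}, \S5). For such $\lambda$ the Eisenstein integral is
$$E(\lambda,y)v=\int_K\tau(k)\,p_{\lambda,v}(k^{-1}\cdot y)\,dk .$$
It extends meromorphically to $\lambda\in\af_\C^*$.

Let $w$ run over representatives in $N_K(\af)$ for the open orbits
$Pw\cdot y_o$, with $w=1$ among them, and form the orthogonal sum
$$\oC=\bigoplus_w V^{M_K\cap wHw^{-1}} .$$
The summand for $w=1$ is $V_1$, and $\psi\mapsto[\psi]_1$ denotes the projection
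onto it. Let
$$E^\circ(\lambda,y):\oC\to V$$
be the normalized Eisenstein integral of the \emph{opposite} parabolic subgroup
$\bar P=\theta P$ (\cite{BS1}; \cite{BS2}, \S5). It is meromorphic in $\lambda$.
As a function of $y$ it is $\tau$-spherical and finite under the center of the
enveloping algebra, hence real analytic. The Fourier transform of
$f\in C_c^\infty(Y,\tau)$ is defined by
\begin{equation}\label{fourier}
\la\psi,\F f(\lambda)\ra=\int_Y\la E^\circ(\lambda,y)\psi,f(y)\ra\,dy
\qquad(\psi\in\oC,\ \lambda\in i\af^*).
\end{equation}
We use four facts.

\medskip\noindent
\textbf{(E1) The space $L^2_{\mc}(Y)$} (\cite{BS2}, \S\S16--18).
$\F$ extends to a bounded operator $L^2(Y,\tau)\to L^2(i\af^*,\oC)$. Its kernel
consists of the functions whose components are orthogonal to $L^2_{\mc}(Y)$.

\medskip\noindent
\textbf{(E2) Normalization} (\cite{B2}, \S\S15--16; see also \cite{BK}, \S5).
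There is a meromorphic $\End(V_1)$-valued function $C(\lambda)$, invertible for
generic $\lambda$, such that
$$E(\lambda,y)v=E^\circ(\lambda,y)\,C(\lambda)v\qquad(v\in V_1).$$
(It is the restriction to $V_1$ of the $c$-function $C_{\bar P|P}(1:\lambda)$.
This $c$-function is given by standard intertwining operators alone, and
preserves each summand of $\oC$.)

\medskip\noindent
\textbf{(E3) Polynomial bounds} (\cite{B2}, Prop.~10.3, for $E$; \cite{BS5}, \S1,
and \cite{BK}, \S5, for $C$).
There is a polynomial $q\neq0$ on $\af_\C^*$ with the following two properties.
The function $q(\lambda)E(\lambda,y)$ is holomorphic near the strip
$$S=\{-t\rho+i\nu\mid 0\leq t\leq2,\ \nu\in\af^*\}$$
and polynomially bounded on $S$, locally uniformly in $y$. The function
$q(\lambda)C(\lambda)$ is polynomially bounded on $i\af^*$.

\medskip\noindent
\textbf{(E4) Expansion on a chamber} (\cite{BS3}, \S2; see also \cite{BS4},
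(2.2) and (2.4)).
For almost every $\lambda\in i\af^*$ there are $C^\circ(s,\lambda)\in\End(\oC)$,
$s\in\W$, and $\Phi(\lambda,a)\in\End(V_1)$, $a\in A^-$, such that
\begin{align}
E^\circ(\lambda,a\cdot y_o)\psi
&=\sum_{s\in\W}\Phi(s\lambda,a)\,[C^\circ(s,\lambda)\psi]_1
&&(\psi\in\oC),\label{exp}\\
\F f(s\lambda)&=C^\circ(s,\lambda)\,\F f(\lambda)
&&(f\in C_c^\infty(Y,\tau)).\label{weyl}
\end{align}

\subsection{An identity linking the two transforms}

Let $\lambda\cdot\lambda$ be the complex bilinear extension of the Euclidean
square norm on $\af^*$. With $q$ as in (E3), put
$$\chi(\lambda)=q(\lambda)\,e^{\lambda\cdot\lambda},\qquad
\gamma(a)=\int_{\eta+i\af^*}a^{\lambda+\rho}\chi(\lambda)\,d\lambda
\quad(a\in A).$$
The entire function $\chi$ has Gaussian decay in the imaginary directions. By
Cauchy's theorem $\gamma$ does not depend on $\eta\in\af^*$. The choice
$\eta=-\rho$ shows that $\gamma$ is a Schwartz function on $A$ whose Euclidean
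Fourier transform is nonzero almost everywhere.

\begin{lem}\label{identity}
Let $f\in L^1(Y,\tau)\cap L^2(Y,\tau)$, $v\in V_1$ and $b\in A$. Then
\begin{equation}\label{key}
\int_A\gamma(ab)\,\la v,\cR f(a)\ra\,da
=\int_{i\af^*}b^{\lambda+\rho}\chi(\lambda)\,
\la C(\lambda)v,\F f(\lambda)\ra\,d\lambda .
\end{equation}
\end{lem}

\begin{proof}
The left side is continuous in $f$ for the $L^1$-norm, by (\ref{L1A}). The right
side is continuous for the $L^2$-norm, by (E1) and because $\chi Cv$ is square
integrable on $i\af^*$ by (E3). Since $C_c^\infty(Y,\tau)$ is dense in
$L^1(Y,\tau)\cap L^2(Y,\tau)$ for the sum of the two norms, we may assume that
$f\in C_c^\infty(Y,\tau)$. Put
$$e(\lambda)=\int_Y\la E(\lambda,y)v,f(y)\ra\,dy .$$
For $\re\lambda=-2\rho$ we insert the definition of $E$, use that $f$ is
$\tau$-spherical, and apply (\ref{orbit}):
\begin{equation}\label{slice}
e(\lambda)=\int_Y\la p_{\lambda,v}(y),f(y)\ra\,dy
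=\int_A a^{\lambda+\rho}\la v,\cR f(a)\ra\,da .
\end{equation}
These integrals converge absolutely, because $p_{\lambda,v}$ is continuous and
$f$ has compact support. Now express $\gamma$ with $\eta=-2\rho$. By Fubini's
theorem the left side of (\ref{key}) equals
$$\int_{-2\rho+i\af^*}b^{\lambda+\rho}\chi(\lambda)\,e(\lambda)\,d\lambda .$$
By (E3) the integrand is holomorphic near $S$ and has Gaussian decay on $S$. So
Cauchy's theorem, applied in the direction of $\rho$, moves the contour to
$i\af^*$. There we have $e(\lambda)=\la C(\lambda)v,\F f(\lambda)\ra$ almost
everywhere, by (E2) and (\ref{fourier}).
\end{proof}

\begin{prop}\label{one}
Let $f\in L^1(Y,\tau)\cap L^2(Y,\tau)$. Then $\cR f=0$ if and only if
$[\F f]_1=0$.
\end{prop}

\begin{proof}
Fix $v\in V_1$ and regard both sides of (\ref{key}) as functions of $b$.

The left side is the convolution of $\gamma$ with the integrable function
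$a\mapsto\la v,\cR f(a^{-1})\ra$. The Fourier transform of $\gamma$ is nonzero
almost everywhere. So the left side vanishes identically if and only if
$\la v,\cR f\ra=0$ almost everywhere on $A$.

The right side is $b^\rho$ times the Euclidean Fourier transform of an integrable
function on $i\af^*$. So it vanishes identically if and only if
$\la C(\lambda)v,\F f(\lambda)\ra=0$ for almost every $\lambda$.

Now let $v$ run through a basis of $V_1$. The assertion follows because $\cR f$
takes its values in $V_1$ and $C(\lambda)V_1=V_1$ for almost every $\lambda$.
\end{proof}

\section{The kernel of the Radon transform}

If $P$ has only one open orbit in $Y$, as in the group case, then $\oC=V_1$ and
Proposition \ref{one} already identifies the kernel. In general one more
observation is required.

\begin{lem}\label{all}
If $f\in L^2(Y,\tau)$ and $[\F f]_1=0$, then $\F f=0$.
\end{lem}

\begin{proof}
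Approximate $f$ by functions in $C_c^\infty(Y,\tau)$ whose Fourier transforms
converge almost everywhere. This shows that (\ref{weyl}) holds for $f$ and almost
every $\lambda$. Put $u_\lambda(y)=E^\circ(\lambda,y)\F f(\lambda)$. For almost
every $\lambda$, (\ref{exp}) and (\ref{weyl}) give
$$u_\lambda(a\cdot y_o)=\sum_{s\in\W}\Phi(s\lambda,a)\,[\F f(s\lambda)]_1=0
\qquad(a\in A^-).$$
Thus $u_\lambda$ vanishes on the open set $KA^-\cdot y_o$. It is analytic and $Y$
is connected, so $u_\lambda=0$. By (\ref{fourier}) this means that
$\la\F f(\lambda),\F h(\lambda)\ra=0$ for all $h\in C_c^\infty(Y,\tau)$.
Integrate over $\lambda$ and let $h\to f$ in $L^2$ to obtain $\|\F f\|_2=0$.
\end{proof}

\begin{thm}\label{main}
Let $f\in L^1(Y)\cap L^2(Y)$. Then
$$\cR f=0\quad\Longleftrightarrow\quad f\perp L^2_{\mc}(Y).$$
In particular, $\cR$ vanishes on $\A\cap L^2_{\mc}(Y)^\perp$ and is injective on
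$\A\cap L^2_{\mc}(Y)$.
\end{thm}

\begin{proof}
Each of the two conditions defines a closed $K$-invariant subspace of the Banach
space $L^1(Y)\cap L^2(Y)$; for the first one this follows from (\ref{L1}). By the
Peter--Weyl theorem it is enough to compare them on $K$-finite functions $f$.
For such $f$, an orthonormal basis of the span of $L(K)f$ forms the components of
a $\tau$-spherical function $F$, for some unitary $\tau$. Either condition holds
for $f$ if and only if it holds for all components of $F$. Proposition \ref{one},
Lemma \ref{all} and (E1) now give, in turn,
$$\cR F=0\iff[\F F]_1=0\iff\F F=0\iff F\perp L^2_{\mc}(Y)\otimes V .$$
For the last assertion, note that $\cR f$ is continuous when $f\in\A$, by
Proposition \ref{defined}. So it vanishes everywhere once it vanishes almost
everywhere.
\end{proof}

Proposition \ref{defined} and Theorem \ref{main} prove the three statements of
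the introduction.

\subsection{Concluding remarks}

\subsubsection{The other series}
Each series $L^2(Y)_Q$ of the Plancherel decomposition with $Q$ not minimal is
orthogonal to $L^2_{\mc}(Y)$. So $\cR$ annihilates all of its integrable
elements. This recovers Theorems 4.1 and 4.2 of \cite{Kr}, including the case of
the discrete series.

\subsubsection{The other open orbits}
Each open orbit $Pw\cdot y_o$ has its own Radon transform, defined with
$w^{-1}Nw$ in place of $N$. Theorem \ref{main} holds for every choice of
$\Sigma^+$, so all these transforms have the same kernel in
$L^1(Y)\cap L^2(Y)$. In \cite{Kr} the passage from one orbit to the others rests
on the analyticity of $\cR f$ on the space of all generic horospheres (Remark 3.3
there). We neither use nor prove that assertion.

\end{document}
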